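\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=30truemm]{geometry}
\usepackage{amsmath,amsthm,amssymb,tikz-cd,hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{main}{Theorem}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\D}{\mathcal D}
\newcommand{\Dfl}{\mathcal D^b_{\mathrm{fl}}}
\newcommand{\T}{\mathcal T}
\newcommand{\I}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\m}{\mathfrak m}
\newcommand{\Lten}{\otimes^{\mathbf L}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\HHom}{\mathcal Hom}
\DeclareMathOperator{\RHom}{\mathbf RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\REnd}{\mathbf REnd}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\silt}{silt}
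\DeclareMathOperator{\SMC}{SMC}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\hocolim}{hocolim}

\title{Silting Theory and Matlis Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fushimi proved that a locally finitely generated non-positive dg algebra over a complete local noetherian dg ring has the same silting poset as its derived closed fiber, and that its silting objects correspond to simple-minded collections of finite length. We give short proofs of both theorems in their original generality. Rickard's homotopy colimit construction and Matlis duality take the place of Koszul duality and derived completion. A triangle identity for an adjunction takes the place of a filtered resolution of the diagonal.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
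\section{Introduction}

Silting objects \cite{KV88,AI12} and simple-minded collections \cite{Ric02,Al09} are the derived counterparts of progenerators and of simple modules. Koenig and Yang \cite{KY14} showed that, over a finite-dimensional algebra, each determines the other. Fushimi \cite{F26a} extended this to dg algebras over a complete local base, and deduced that silting theory does not change on passing to the derived closed fiber.

This paper gives simpler proofs of the three main theorems of \cite{F26a}. Let $R$ be a complete local noetherian non-positive commutative dg ring with residue field $k$, and let $A$ be a locally finitely generated non-positive dg $R$-algebra (Definition~\ref{dfn:dg}). The first theorem is the silting--simple-minded correspondence.

\begin{main}(=Theorem~\ref{thm:ST})\label{main:ST}
There is a bijection
\[
\phi\colon\silt(\per(A))\xrightarrow{\sim}\SMC(\Dfl(A)),
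\]
determined by the condition that $\RHom_A(M,L)$ has cohomology only in degree zero for all $L\in\phi(M)$.
\end{main}

The proof in \cite{F26a} passes to the Koszul dual of $A$ and applies the Keller--Nicol\'as theory of positive dg algebras \cite{KN13}. It then establishes a double-centralizer theorem by an iterated homotopy limit over Koszul complexes and truncations. We stay in $\D(A)$. One homotopy colimit, due to Rickard \cite{Ric02}, gives each member of a simple-minded collection a derived injective hull. One induction on length shows that the thick subcategory generated by these hulls does not depend on the collection. For the simple modules, Matlis duality identifies this subcategory with $\per(A)$.

The second theorem concerns the derived closed fiber $A_k:=A\Lten_Rk$ and the restriction functor $\iota\colon\D(A_k)\to\D(A)$.

\begin{main}(=Theorem~\ref{thm:fiber})\label{main:fiber}
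The functor $-\Lten_Rk$ gives an isomorphism between the silting posets of $\per(A)$ and $\per(A_k)$, and the following square commutes.
\[
\begin{tikzcd}[column sep=large]
\silt(\per(A)) \ar[r,"-\Lten_Rk"] \ar[d,"\phi"'] & \silt(\per(A_k)) \ar[d,"\phi"] \\
\SMC(\Dfl(A)) & \SMC(\Dfl(A_k)) \ar[l,"\iota"']
\end{tikzcd}
\]
\end{main}

Here the point is that $\iota$ preserves simple-minded collections. The proofs in \cite{F26a,F26b} resolve $k$ by a tensor algebra and filter the kernel of its multiplication map. We use only that the counit of an adjunction splits once the right adjoint is applied to it (Lemma~\ref{lem:restriction}). The third theorem is a formal consequence of the second.

\begin{main}(=Theorem~\ref{thm:RS})\label{main:RS}
Let $R\to S$ be a local morphism of complete local noetherian non-positive commutative dg rings which is an isomorphism on residue fields. Then $-\Lten_RS$ gives an isomorphism of posets
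\[
\silt(\per(A))\xrightarrow{\sim}\silt(\per(A\Lten_RS)).
\]
\end{main}

These theorems are related to the reduction theorems of Eisele--Janssens--Raedschelders \cite{EJR18}, Kimura \cite{Kim} and Gnedin \cite{Gne}, and Enomoto \cite{Eno26} has applied them to stability conditions. The statements are Fushimi's, and we claim only the simplification. We assume no result of \cite{F26a} and no earlier case of the silting--simple-minded correspondence. Beyond the basic theory of dg modules, we quote Matlis duality, the semiperfectness of finite algebras over complete local rings, Keller's Morita theorem, and the antisymmetry of the silting order.

\medskip
\noindent{\bf Organization.}
Section~\ref{sec:pre} recalls the definitions and the dg form of Matlis duality. Theorem~\ref{main:ST} is proved in Section~\ref{sec:ST}, and Theorems~\ref{main:fiber} and~\ref{main:RS} in Section~\ref{sec:base}. Section~\ref{sec:compare} describes what the arguments owe to earlier work.

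\medskip
\noindent{\bf Conventions and notation.}
We use right modules and write $\Hom_A$ for morphisms in $\D(A)$. The symbols $\add$ and $\thick$ denote additive and thick closure. Unless we say otherwise, finite generation and length refer to the ring $H^0(R)$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sec:pre}

\subsection{Triangulated categories}

Let $\mathcal C$ be a triangulated category with shift $\Sigma$.

\begin{dfn}
An object $M$ is \emph{silting} if $\thick M=\mathcal C$ and $\Hom(M,\Sigma^{>0}M)=0$. The silting objects, taken up to equality of $\add M$, form the set $\silt(\mathcal C)$. Write $M\ge N$ if $\Hom(M,\Sigma^{>0}N)=0$. This is a partial order on $\silt(\mathcal C)$ \cite[Theorem~2.11]{AI12}.
\end{dfn}

\begin{dfn}
A \emph{simple-minded collection} is a finite set $\cL=\{L_1,\dots,L_r\}$ of objects such that $\thick\cL=\mathcal C$, each $\End(L_i)$ is a division ring, $\Hom(L_i,L_j)=0$ for $i\ne j$, and $\Hom(L_i,\Sigma^{<0}L_j)=0$ for all $i,j$. These collections, taken up to isomorphism, form the set $\SMC(\mathcal C)$.
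\end{dfn}

\subsection{Dg rings and dg algebras}

\begin{dfn}\label{dfn:dg}
A dg ring is \emph{non-positive} if its cohomology vanishes in positive degrees. A non-positive graded-commutative dg ring $R$ is \emph{complete local noetherian} if $(H^0(R),\m,k)$ is a complete local noetherian ring over which every $H^i(R)$ is finitely generated. A morphism of such dg rings is \emph{local} if it is so on $H^0$. A dg $R$-algebra $A$ is \emph{locally finitely generated} if every $H^i(A)$ is finitely generated.
\end{dfn}

From now on $R$ and $A$ are as in the introduction. Base rings are replaced by their canonical truncations, so that $R^{>0}=0$. Put $\per(A):=\thick A$, and let $\Dfl(A)\subseteq\D(A)$ consist of the objects whose total cohomology has finite length.

The standard $t$-structure $(\D(A)^{\le0},\D(A)^{\ge0})$ has the $H^0(A)$-modules as its heart. Being module-finite over $H^0(R)$, the ring $H^0(A)$ is semiperfect \cite[Example~23.3]{Lam}, and its simple modules are killed by $\m$. They form a simple-minded collection $\cS_A$ in $\Dfl(A)$.

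\begin{lem}\label{lem:approx}
Suppose that $Y\in\D(A)$ is bounded above and that every $H^i(Y)$ is finitely generated. For each $n$ there is a morphism $P\to Y$ with $P\in\per(A)$ whose cone lies in $\D(A)^{\le n}$.
\end{lem}
\begin{proof}
If $Y\in\D(A)^{\le s}$, take a morphism $\Sigma^{-s}A^{\oplus a}\to Y$ that is surjective on $H^s$. Its cone lies in $\D(A)^{\le s-1}$ and again satisfies the hypothesis. Repeat, and use the octahedral axiom.
\end{proof}

Let $\T\subseteq\D(A)$ be the thick subcategory of bounded below objects $X$ such that each element of $H^*(X)$ is killed by a power of $\m$. It contains $\Dfl(A)$. Since cohomology commutes with coproducts and sequential homotopy colimits, both $\D(A)^{\ge c}$ and $\T\cap\D(A)^{\ge c}$ are closed under these operations.

\begin{lem}\label{lem:torsion}
The following hold.
\begin{itemize}
\item[(1)] For $Y\in\Dfl(A)$, the functor $\Hom_A(Y,-)$ commutes with coproducts and sequential homotopy colimits of objects of $\D(A)^{\ge c}$, for any fixed $c$. Its values on $\Dfl(A)$ have finite length.
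\item[(2)] Every nonzero $X\in\T$ receives a nonzero morphism from an object of $\Dfl(A)$.
\end{itemize}
\end{lem}
\begin{proof}
(1): By Lemma~\ref{lem:approx} with $n=c-2$, the functor agrees on $\D(A)^{\ge c}$ with $\Hom_A(P,-)$ for a perfect $P$.

(2): Let $H^c(X)$ be the lowest nonzero cohomology. A nonzero element generates an $H^0(A)$-submodule $V$ of finite length, and $\Hom_A(\Sigma^{-c}V,X)=\Hom_{H^0(A)}(V,H^c(X))\neq0$.
\end{proof}

\subsection{Matlis duality}

Let $E$ be the injective hull of $k$ as a module over the ring $R^0$. For a complex $X$ of $R^0$-modules put $X^\vee:=\HHom_{R^0}(X,E)$, so that $H^i(X^\vee)=H^{-i}(X)^\vee$. The submodule $\Hom_{R^0}(H^0(R),E)$ of $E$ is the injective hull of $k$ over $H^0(R)$. On $H^0(R)$-modules, therefore, $(-)^\vee$ is the usual Matlis dual.

We use the following facts \cite[Theorems~18.4 and~18.6]{Mat}. The Matlis dual is exact and faithful, and it preserves the length of modules of finite length. If $V$ is finitely generated, then each element of $V^\vee$ is killed by a power of $\m$, and the evaluation map $V\to V^{\vee\vee}$ is bijective.

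In particular the dg $A$-bimodule $A^\vee$ belongs to $\T$. Define the Nakayama functor by $\nu:=-\Lten_AA^\vee$.

\begin{lem}\label{lem:Matlis}
The following hold.
\begin{itemize}
\item[(1)] $\Hom_A(X,\nu P)\simeq\Hom_A(P,X)^\vee$, naturally in $X\in\D(A)$ and $P\in\per(A)$.
\item[(2)] The functor $\nu$ restricts to an equivalence $\per(A)\to\thick A^\vee$.
\end{itemize}
\end{lem}
\begin{proof}
(1): Put $P^*:=\RHom_A(P,A)$. The natural morphism $\nu P\to(P^*)^\vee$ is invertible for $P=A$, hence for all perfect $P$. By adjunction,
\[
\RHom_A(X,(P^*)^\vee)\simeq(X\Lten_AP^*)^\vee\simeq\RHom_A(P,X)^\vee.
\]

(2): The map $A=\REnd_A(A)\to\REnd_A(A^\vee)\simeq A^{\vee\vee}$ induced by $\nu$ is evaluation. It is a quasi-isomorphism because every $H^i(A)$ is finitely generated. By d\'evissage, $\nu$ is fully faithful on $\per(A)$. The image is thick, since idempotents split in $\per(A)$.
\end{proof}

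%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Silting--simple-minded collection correspondence}\label{sec:ST}

Let $\cL=\{L_1,\dots,L_r\}$ be any simple-minded collection in $\Dfl(A)$, and put
\[
L:=L_1\oplus\dots\oplus L_r,\qquad h^t(X):=\Hom_A(L,\Sigma^tX),\qquad h^*(X):=\bigoplus_th^t(X).
\]
These are right modules over $\End(L)=\prod_i\End(L_i)$. We have $h^{<0}(L_i)=0$, and $h^0(L_i)=\End(L_i)$ is a simple $\End(L)$-module. Since $\thick L=\Dfl(A)$, Lemma~\ref{lem:torsion}(2) shows that an object $X\in\T$ with $h^*(X)=0$ is zero.

We begin with Rickard's construction \cite[Section~5]{Ric02}.

\begin{lem}\label{lem:tower}
For each $X\in\T$ there is a morphism $u\colon X\to\widetilde X$ in $\T$ with the following properties.
\begin{itemize}
\item[(1)] $h^s(u)$ is bijective for $s\le0$, and $h^{>0}(\widetilde X)=0$.
\item[(2)] If $h^{>0}(J)=0$, then every morphism $X\to J$ factors through $u$.
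\end{itemize}
\end{lem}
\begin{proof}
Put $X_0:=X$. Given $X_n$, choose a basis $B_{i,t}$ of $\Hom_A(\Sigma^{-t}L_i,X_n)$ over the division ring $\End(L_i)$, for each $i$ and each $t\ge1$. The basis elements define the first morphism in a triangle
\[
Z_n:=\bigoplus_{i,\ t\ge1}(\Sigma^{-t}L_i)^{(B_{i,t})}\longrightarrow X_n\longrightarrow X_{n+1}\longrightarrow\Sigma Z_n.
\]
Let $u$ be the canonical morphism from $X$ to $\widetilde X:=\hocolim_nX_n$. If $L$ and $X$ lie in $\D(A)^{\ge c}$, then all $\Sigma Z_n$, all $X_n$ and $\widetilde X$ lie in $\T\cap\D(A)^{\ge c}$. So Lemma~\ref{lem:torsion}(1) gives
\[
h^s(Z_n)=\bigoplus_{i,\ t\ge1}h^{s-t}(L_i)^{(B_{i,t})},\qquad h^s(\widetilde X)=\colim_nh^s(X_n).
\]

(1): We have $h^{\le0}(Z_n)=0$. By the choice of the bases, $h^s(Z_n)\to h^s(X_n)$ is bijective for $s=1$ and surjective for $s\ge1$. Hence $h^s(X_n)\to h^s(X_{n+1})$ is bijective for $s\le0$ and zero for $s\ge1$. Now take the colimit.

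(2): Since $\Hom_A(Z_n,J)=0$, a morphism $X\to J$ extends successively to every $X_n$, and hence to $\widetilde X$.
\end{proof}

\begin{cor}\label{cor:orth}
Let $X\in\T$, and let $J\in\D(A)$ satisfy $h^{>0}(J)=0$.
\begin{itemize}
\item[(1)] If $h^{\le0}(X)=0$, then $\Hom_A(X,J)=0$.
\item[(2)] If $h^{<0}(X)=0$ and $f\colon L_i\to X$ is nonzero, then every morphism $L_i\to J$ factors through $f$.
\end{itemize}
\end{cor}
\begin{proof}
(1): Here $h^*(\widetilde X)=0$, so $\widetilde X=0$. Apply Lemma~\ref{lem:tower}(2).

(2): Complete $f$ to a triangle $C\to L_i\to X\to\Sigma C$. The map $h^0(f)$ is nonzero with simple source, so it is injective. The long exact sequence gives $h^{\le0}(C)=0$. Thus $\Hom_A(C,J)=0$ by (1), and the claim follows.
\end{proof}

By a \emph{hull} of $L_i$ we mean a morphism $u_i\colon L_i\to I_i$ in $\T$ such that $h^0(u_i)$ is bijective and $h^t(I_i)=0$ for $t\neq0$. Hulls exist by Lemma~\ref{lem:tower}(1). To describe the subcategory they generate, put
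\[
\I:=\Bigl\{X\in\T\ \Bigm|\ \bigoplus_t\Hom_A(Y,\Sigma^tX)\text{ has finite length for all }Y\in\Dfl(A)\Bigr\}.
\]
This thick subcategory is defined without reference to $\cL$. However, it is enough to test the condition on $Y=L$, so $\I$ consists of the $X\in\T$ for which $h^*(X)$ has finite length.

\begin{prop}\label{prop:generate}
For any choice of hulls $u_i\colon L_i\to I_i$, we have $\thick(I_1\oplus\dots\oplus I_r)=\I$.
\end{prop}
\begin{proof}
Each $I_i$ lies in $\I$, since $h^*(I_i)\simeq\End(L_i)$ has finite length. Conversely, let $X\in\I$, and argue by induction on the length of $h^*(X)$. If it is zero, then $X=0$. Otherwise shift $X$ so that $h^{<0}(X)=0$ and $h^0(X)\ne0$, and choose a nonzero morphism $f\colon L_i\to X$. By Corollary~\ref{cor:orth}(2), we have $u_i=gf$ for some $g\colon X\to I_i$. Then $h^*(g)$ is surjective. In the triangle
\[
X'\longrightarrow X\xrightarrow{\ g\ }I_i\longrightarrow\Sigma X',
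\]
the module $h^*(X')=\ker h^*(g)$ therefore has smaller length than $h^*(X)$. By induction $X'$ lies in the thick closure of the hulls, and so does $X$.
\end{proof}

\begin{cor}\label{cor:nu}
The functor $\nu$ restricts to an equivalence $\per(A)\to\I$.
\end{cor}
\begin{proof}
Take $\cL=\cS_A=\{S_1,\dots,S_r\}$. Let $P_i$ be a direct summand of $A$ such that $H^0(P_i)$ is the projective cover of $S_i$. By Lemma~\ref{lem:Matlis}(1),
\[
\Hom_A(S_j,\Sigma^t\nu P_i)\simeq\Hom_A(P_i,\Sigma^{-t}S_j)^\vee.
\]
This vanishes unless $t=0$ and $j=i$, and in that case it has the same length as $\End(S_i)$. A nonzero morphism $S_i\to\nu P_i$ is injective on $h^0$, hence bijective on $h^0$, so it is a hull. Proposition~\ref{prop:generate} gives $\I=\thick(\bigoplus_i\nu P_i)=\thick A^\vee$. Apply Lemma~\ref{lem:Matlis}(2).
\end{proof}

Call $M\in\per(A)$ \emph{dual} to $\cL$ if $\Hom_A(M,\Sigma^tL)=0$ for all $t\ne0$. By Lemma~\ref{lem:Matlis}(1), this is equivalent to $h^t(\nu M)=0$ for all $t\neq0$.

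\begin{thm}\label{thm:ST}
Duality is the graph of a bijection $\phi\colon\silt(\per(A))\to\SMC(\Dfl(A))$.
\end{thm}
\begin{proof}
\emph{Each $\cL$ has exactly one dual silting object.} If $M,N\in\per(A)$ are both dual to $\cL$, then Corollary~\ref{cor:orth}(1) gives
\[
\Hom_A(M,\Sigma^tN)\simeq\Hom_A(\Sigma^{-t}\nu M,\nu N)=0\qquad(t>0).
\]
Uniqueness follows by antisymmetry of the silting order. For existence, choose hulls $L_i\to I_i$. By Proposition~\ref{prop:generate} and Corollary~\ref{cor:nu}, we have $\bigoplus_iI_i\simeq\nu M$ for an object $M$ with $\thick M=\per(A)$. It is dual to $\cL$, and the displayed formula with $N=M$ shows that it is silting.

\emph{Each silting object $M$ is dual to exactly one $\cL$.} The dg $R$-algebra $B:=\REnd_A(M)$ is non-positive and locally finitely generated. As $M$ is a compact generator, Keller's theorem \cite[Lemma~6.1]{Ke94} says that $\RHom_A(M,-)\colon\D(A)\to\D(B)$ is an equivalence taking $M$ to $B$. It identifies $\Dfl(A)$ with $\Dfl(B)$, because $\thick M=\thick A$. So we may assume $M=A$. Then $M$ is dual to $\cL$ exactly when $\cL$ consists of $H^0(A)$-modules, and $\cS_A$ is such a collection.

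Let $\cL$ be any such collection, and let $f\colon L_i\to S_j$ be a surjection onto a simple module. We have $h^{<0}(S_j)=0$ and $h^{>0}(A^\vee)=0$. By Corollary~\ref{cor:orth}(2), every morphism $L_i\to A^\vee$ factors through $f$. By Lemma~\ref{lem:Matlis}(1), this says that $f^\vee\colon S_j^\vee\to L_i^\vee$ is surjective, so $f$ is injective. Thus every $L_i$ is simple. The cohomology of an object of $\thick\cL=\Dfl(A)$ then has all its composition factors in $\cL$, whence $\cL=\cS_A$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Derived base change}\label{sec:base}

Replacing $A$ by a cofibrant dg $R$-algebra, we assume that it is K-flat over $R$ \cite[Theorem~4.1]{SS00}. If $R\to S$ is a morphism of complete local noetherian non-positive commutative dg rings, then $A_S:=A\otimes_RS$ represents $A\Lten_RS$. It is non-positive and K-flat over $S$. It is also locally finitely generated over $S$: apply Lemma~\ref{lem:approx} to $A$ as a dg $R$-module, and tensor with $S$. In particular, Theorem~\ref{thm:ST} applies to the dg $k$-algebra $A_k$.

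Let $F:=-\Lten_AA_k$ be the left adjoint of $\iota\colon\D(A_k)\to\D(A)$. Semifree dg $A$-modules are K-flat over $R$. Hence the unit $\eta\colon X\to\iota FX$ is obtained by applying $X\Lten_R-$ to $R\to k$.

\subsection{Silting objects}

\begin{lem}\label{lem:order}
For $M,N\in\per(A)$,
\[
\Hom_A(M,\Sigma^{>0}N)=0\iff\Hom_{A_k}(FM,\Sigma^{>0}FN)=0.
\]
Hence $F$ induces an order embedding $\silt(\per(A))\to\silt(\per(A_k))$.
\end{lem}
\begin{proof}
The complex $V:=\RHom_A(M,N)$ is bounded above with finitely generated cohomology modules. The natural map $V\Lten_Rk\to\RHom_{A_k}(FM,FN)$ is invertible for $M=A$, hence for all perfect $M$. If $H^s(V)$ is the highest nonzero cohomology of $V$, then $V\Lten_Rk$ lies in $\D(k)^{\le s}$, and $H^s(V\Lten_Rk)=H^s(V)/\m H^s(V)$ is nonzero by Nakayama's lemma. This proves the equivalence. Moreover, $A\in\thick M$ implies $A_k\in\thick FM$. So $F$ preserves silting objects, and it preserves and reflects their order.
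\end{proof}

\subsection{Simple-minded collections}

\begin{lem}\label{lem:restriction}
Let $X,Y\in\D(A_k)$, with $X$ bounded above and $Y$ bounded below. If $\Hom_A(\iota X,\Sigma^{<m}\iota Y)=0$, then
\[
\iota\colon\Hom_{A_k}(X,\Sigma^tY)\longrightarrow\Hom_A(\iota X,\Sigma^t\iota Y)
\]
is bijective for all $t\le m$.
\end{lem}
\begin{proof}
Shifting $Y$, we may take $m=0$. Let $X\in\D(A_k)^{\le a}$ and $Y\in\D(A_k)^{\ge b}$. We keep $Y$ fixed and use induction on $a$. For $a<b$ both groups vanish. In general, complete the counit to a triangle
\[
X'\longrightarrow F\iota X\xrightarrow{\ \varepsilon\ }X\longrightarrow\Sigma X'.
\]
The triangle identity says that $\eta\colon\iota X\to\iota F\iota X$ is a section of $\iota\varepsilon$. Therefore
\[
\iota X'\simeq\cone(\eta)\simeq\iota X\Lten_RC,\qquad C:=\cone(R\to k).
\]
Since $H^0(R)\to k$ is surjective, $C\in\D(R)^{\le-1}$. It follows that $X'\in\D(A_k)^{\le a-1}$ and that
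\[
\RHom_A(\iota X',\iota Y)\simeq\RHom_R\bigl(C,\RHom_A(\iota X,\iota Y)\bigr)\in\D(R)^{\ge1}.
\]
The induction hypothesis applies to $X'$, and gives $\Hom_{A_k}(X',\Sigma^{\le0}Y)=0$. Hence
\[
\varepsilon^*\colon\Hom_{A_k}(X,\Sigma^tY)\longrightarrow\Hom_{A_k}(F\iota X,\Sigma^tY)\simeq\Hom_A(\iota X,\Sigma^t\iota Y)
\]
is bijective for $t\le0$. This is the map induced by $\iota$.
\end{proof}

\begin{prop}\label{prop:SMC}
If $\cL\in\SMC(\Dfl(A_k))$, then $\iota\cL\in\SMC(\Dfl(A))$.
\end{prop}
\begin{proof}
Clearly $\iota\cL\subseteq\Dfl(A)$. Let $L$ be the direct sum of the members of $\cL$. As $\iota L$ is bounded, there is a largest $m\le0$ with $\Hom_A(\iota L,\Sigma^{<m}\iota L)=0$. By Lemma~\ref{lem:restriction},
\[
\Hom_A(\iota L,\Sigma^m\iota L)\simeq\Hom_{A_k}(L,\Sigma^mL).
\]
For $m<0$ this would vanish, contrary to maximality. So $m=0$, and $\iota$ induces an isomorphism $\End(L)\simeq\End(\iota L)$. This gives all the conditions on morphisms.

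Finally, $H^0(A_k)=H^0(A)/\m H^0(A)$ has the same simple modules as $H^0(A)$. Thus $\cS_A=\iota\cS_{A_k}\subseteq\thick\iota\cL$, and $\iota\cL$ generates $\Dfl(A)$.
\end{proof}

\subsection{Bijections}

\begin{thm}\label{thm:fiber}
The map $F\colon\silt(\per(A))\to\silt(\per(A_k))$ is an isomorphism of posets, and $\phi=\iota\circ\phi\circ F$.
\end{thm}
\begin{proof}
Let $M\in\silt(\per(A))$ and $\cL\in\SMC(\Dfl(A_k))$. By adjunction, $FM$ is dual to $\cL$ if and only if $M$ is dual to $\iota\cL$. By Theorem~\ref{thm:ST}, Lemma~\ref{lem:order} and Proposition~\ref{prop:SMC}, this reads
\[
\phi(FM)=\cL\iff\phi(M)=\iota\cL.
\]
The forward implication is the stated identity. Given $N\in\silt(\per(A_k))$, apply the reverse implication to $\cL:=\phi(N)$ and $M:=\phi^{-1}(\iota\cL)$. It gives $FM=N$ in $\silt(\per(A_k))$. So the order embedding of Lemma~\ref{lem:order} is surjective.
\end{proof}

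\begin{thm}\label{thm:RS}
If $R\to S$ is local and is an isomorphism on residue fields, then $G:=-\Lten_RS$ induces an isomorphism of posets $\silt(\per(A))\to\silt(\per(A_S))$.
\end{thm}
\begin{proof}
We have $A_S\otimes_Sk=A_k$ and $F\simeq F_S\circ G$, where $F_S:=-\Lten_Sk$. If $M$ is silting, then $\thick GM=\per(A_S)$, and $F_SGM\simeq FM$ is silting. So $GM$ is silting by Lemma~\ref{lem:order} for $A_S$. Both $F$ and $F_S$ induce isomorphisms of silting posets by Theorem~\ref{thm:fiber}, and hence so does $G$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Comparison with previous results}\label{sec:compare}

Rickard \cite{Ric02} introduced the construction of Lemma~\ref{lem:tower} to produce derived equivalences of symmetric algebras. Koenig and Yang \cite{KY14} combined it with the Nakayama functor for arbitrary finite-dimensional algebras, and Section~\ref{sec:ST} follows their strategy. In our setting the hulls need not be bounded, and their cohomology need not be finitely generated. We deal with this by working in $\T$ and applying Proposition~\ref{prop:generate} twice, to $\cL$ and to $\cS_A$. This yields perfectness and generation together, without constructing the $t$-structure of $\cL$.

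The same process of killing morphisms underlies the weight structures of Keller and Nicol\'as \cite{KN13}, and Corollary~\ref{cor:orth}(1) is the analogue of their orthogonality statement. The process thus enters \cite{F26a} indirectly, on the Koszul dual side. Running it over $A$ itself reduces the double-centralizer theorem to the Matlis isomorphism $A\simeq A^{\vee\vee}$. Our hulls are the injective counterpart of Bonfert's derived projective covers \cite{Bon}. For earlier cases of Theorem~\ref{main:ST} by Koszul duality, see \cite{SY19,F23}. For a version over a field under a strong generation hypothesis, see \cite{HL26}.

The statement of Lemma~\ref{lem:restriction} is a form of \cite[Lemma~4.7]{F26a}, which is extended to unbounded objects and dg categories in \cite[Proposition~3.7]{F26b}. Both papers study the cocone $X'$ of the counit as a dg $A_k$-module, by means of a filtration coming from a tensor algebra resolution. Our induction needs only its restriction $\iota X'$, which the triangle identity computes. The definition of $\phi$, Lemmas~\ref{lem:approx} and~\ref{lem:order}, and the formal deductions that follow Lemma~\ref{lem:restriction} are as in \cite{F26a}.

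\end{document}
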